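\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\ls}{\lesssim}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divv}{\operatorname{div}}
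\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stability of Abrikosov lattices\\ under arbitrary finite-energy perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Abrikosov vortex lattices in $\R^2$ as static solutions of the Gorkov-Eliashberg-Schmid equations. The perturbations are small in $H^1$ and have no periodicity or symmetry. We prove that the triangular lattice is asymptotically stable for $\kappa^2>\frac12$, both near the second critical field and at weak fields, and that in these two regimes lattices of every shape are unstable for $\kappa^2<\frac12$. Near the second critical field the stability of a type II lattice of shape $\tau$ is decided by the sign of one explicit function $\Gamma(\tau)$, and an open set of shapes is stable. At weak fields every fixed non-triangular shape is unstable. The passage from the Hessian to the nonlinear dynamics is valid for all fields.
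\end{abstract}

\section{Introduction}

\subsection{Background}

In the Ginzburg-Landau theory a magnetic field penetrates a type II superconductor, $\kappa^2>\frac12$, as a periodic array of vortices. These solutions were found by Abrikosov \cite{Abr}. Their existence has been proved near the second critical field $H_{c2}=\kappa^2$ (see \cite{Od,TS} and the references there) and at weak fields, where the vortices are far apart \cite{ST3}. In both regimes they exist for all lattice shapes, and also for type I superconductors. The traditional expectation is that only the triangular lattice is stable, and only for $\kappa^2>\frac12$.

Sigal and Tzaneteas \cite{ST1} considered fields near $H_{c2}$ and perturbations with the periodicity of the lattice. They found that stability changes at $\kappa^2=\frac12(1-1/\beta(\tau))$, where $\beta(\tau)$ is the Abrikosov constant of the shape $\tau$. In \cite{ST2} they treated, in the same regime, $H^1$ perturbations which are invariant under $x\mapsto-x$. The stability theorem there is conditional on the signs of two auxiliary functions, which were examined numerically. In the opposite cases, type I included, it is shown that the Hessian has negative spectrum.

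Here we remove the symmetry assumption and the numerical hypotheses, prove instability for the nonlinear flow, and treat weak fields as well. Under arbitrary small $H^1$ perturbations:
\begin{itemize}
\item[(i)] \emph{near $H_{c2}$, a lattice is asymptotically stable if $\kappa^2>\frac12$ and $\Gamma(\tau)>0$, and unstable if either inequality is reversed;}
\item[(ii)] \emph{at weak fields, a lattice is asymptotically stable if $\kappa^2>\frac12$ and it is triangular, and unstable in all other cases with $\kappa^2\ne\frac12$.}
\end{itemize}
The function $\Gamma$ is defined in \eqref{Gamma}. It is positive at and near the triangular shape. Thus the traditional expectation is correct at weak fields, while near $H_{c2}$ it is correct for $\kappa$ and too restrictive for the shape.

The remaining subsections fix the setting and state the result precisely.

\subsection{Gorkov-Eliashberg-Schmid equations}

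A state is a pair $u=(\Psi,A):\R^2\to\C\times\R^2$. We write $\nabla_A=\nabla-iA$, $B=\curl A$, $\curl^*f=(\p_2f,-\p_1f)$, and $x\wedge y=Jx\cdot y$, where $J$ is the rotation by $\pi/2$. The Ginzburg-Landau energy and its $L^2$-gradient are
\begin{align*}
\E(u)&=\frac12\int|\nabla_A\Psi|^2+(\curl A)^2+\frac{\kappa^2}{2}(1-|\Psi|^2)^2,\\
\E'(u)&=\big(-\Delta_A\Psi-\kappa^2(1-|\Psi|^2)\Psi,\ \curl^*\curl A-\Im(\bar\Psi\nabla_A\Psi)\big).
\end{align*}
The Ginzburg-Landau equations are $\E'(u)=0$. With the electric potential $\Phi$ and the notation $G_u\Phi=(i\Phi\Psi,\nabla\Phi)$, the Gorkov-Eliashberg-Schmid equations read
\begin{equation}\label{GES}
M(\p_tu+G_u\Phi)=-\E'(u),\qquad M=\diag(\gamma,\sigma).
\end{equation}
Here $\gamma\in\C$ has $\Re\gamma>0$, and $\sigma$ is a real $2\times2$ matrix with positive definite symmetric part. For the real inner product $\lan(\xi,\al),(\xi',\al')\ran=\int\Re(\bar\xi\xi')+\al\cdot\al'$, both $M$ and $M^{-1}$ have positive definite symmetric part. We do not assume that $M$ is symmetric.

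\subsection{Symmetries}

Equation \eqref{GES} is invariant under translations and under the gauge transformations
\[
u\mapsto u^\chi:=(e^{i\chi}\Psi,A+\nabla\chi),\qquad\Phi\mapsto\Phi-\p_t\chi .
\]
Gauge invariance of the energy gives $G_u^*\E'(u)=0$ for every $u$, where $G_u^*(\xi,\al)=\Im(\bar\Psi\xi)-\divv\al$. The energy is also invariant under rotations.

\subsection{Abrikosov lattices}

Let $\cL\subset\R^2\simeq\C$ be a lattice with cell $\Omega$. By an \emph{Abrikosov lattice} we mean a smooth solution $u_*=(\Psi_*,A_*)$ of $\E'(u)=0$ with $\Psi_*\not\equiv0$ and flux $2\pi$ per cell, such that $u_*(\cdot+\ell)=u_*^{g_\ell}$ for $\ell\in\cL$, with affine functions $g_\ell$. Its average field is $b=2\pi/|\Omega|$. Cell averages are denoted by $\lan\cdot\ran$.

After a rotation, $\cL$ is a multiple of
\[
\cL^\tau=\sqrt{2\pi/\Im\tau}\,(\Z+\tau\Z),\qquad\Im\tau>0,\quad|\tau|\ge1,\quad-\tfrac12<\Re\tau\le\tfrac12 .
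\]
The triangular lattice is $\tau=e^{i\pi/3}$. The Abrikosov constant is $\beta=\beta(\tau)=\sum_{\ell\in\cL^\tau}e^{-|\ell|^2/2}$.

For each $\tau$ we consider two families.
\begin{enumerate}[(a)]
\item The branch $u^\tau_\e$, with $\e>0$ small, which bifurcates from the normal state at $H_{c2}$ \cite{TS}. These are the solutions studied in \cite{ST1,ST2}. We parametrize them by the amplitude, so that
\begin{equation}\label{branch}
\lan|\Psi_*|^2\ran=b\e^2(1+O(\e^2)),\qquad\kappa^2/b=1+\tfrac12[(2\kappa^2-1)\beta+1]\e^2+O(\e^4).
\end{equation}
\item The weak-field lattices $\hat u^\tau_b$, with $b>0$ small, which are close to the radial vortex of degree one around each lattice point \cite{ST3}.
\end{enumerate}
We need additional information on both families, so we give their constructions in Subsections \ref{sec:resc} and \ref{sec:glue}.

\subsection{Finite-energy perturbations}

We write $u=u_*+v$ with $v=(\xi,\al)\in H^1$. All Sobolev spaces are defined with $\nabla_{A_*}$ acting on $\xi$ and $\nabla$ acting on $\al$, and $\|\cdot\|$ is the $L^2$ norm. The usual Sobolev inequalities hold by the diamagnetic inequality. We set $G=G_{u_*}$ and work in the gauge
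\begin{equation}\label{gauge}
\Phi=G^*M^*v .
\end{equation}
This is no restriction, since the condition for $u^\chi$ to satisfy \eqref{gauge} is a scalar forward parabolic equation for $\chi$. In this gauge \eqref{GES} is locally well posed in $H^1$ (Subsection \ref{sec:eq}). We also use the gauge-invariant distance
\[
d(u)=\inf_{\chi\in H^2}\|u^\chi-u_*\|_{H^1}.
\]

\subsection{Stability under finite-energy perturbations}

We call $u_*$ \emph{asymptotically stable} if, for every sufficiently small $v(0)\in H^1$, the solution is global and satisfies
\[
\sup_{t\ge0}\|v(t)\|_{H^1}\le C\|v(0)\|_{H^1},\qquad\lim_{t\to\infty}\|v(t)\|_{H^1}=0 .
\]
We call it \emph{unstable} if there are $\delta_0>0$ and arbitrarily small $v(0)\in H^1$ for which $d(u(t))\ge\delta_0$ at some time $t$.

For $q\in\R^2$ put
\[
F(q)=\sum_{\ell\in\cL^\tau}e^{-|q+\ell|^2/2},\qquad H(q)=\sum_{\ell\in\cL^\tau}e^{-|q+\ell|^2/2+iq\wedge\ell},\qquad\nu_\tau(q)=2F(q)-\beta-|H(q)| .
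\]
The function $\nu_\tau$ is $\cL^\tau$-periodic. It is the function $\gamma_k(\tau)$ of \cite{ST2}. We define
\begin{equation}\label{Gamma}
\Gamma(\tau)=\inf_{q\notin\cL^\tau}\frac{\nu_\tau(q)}{\operatorname{dist}(q,\cL^\tau)^4}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix a shape $\tau$.
\begin{enumerate}[\rm(A)]
\item For every $\kappa_0$ there is $\e_0>0$ such that, for $0<\kappa\le\kappa_0$ and $0<\e<\e_0$, the lattice $u^\tau_\e$ is
\begin{itemize}
\item asymptotically stable if $\kappa^2>\frac12$ and $\Gamma(\tau)>0$;
\item unstable if $\kappa^2<\frac12$, or if $\kappa^2>\frac12$ and $\Gamma(\tau)<0$.
\end{itemize}
The function $\Gamma$ is continuous and $\Gamma(e^{i\pi/3})>0$. It is negative if $|\Re\tau|<\frac14$ or $\Im\tau\ge2$.
\item For every $\kappa^2\ne\frac12$ there is $b_0>0$ such that, for $0<b<b_0$, the lattice $\hat u^\tau_b$ is asymptotically stable if $\kappa^2>\frac12$ and $\tau=e^{i\pi/3}$, and is unstable otherwise.
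\end{enumerate}
\end{theorem}

In (A) the constant $\e_0$ is uniform as $\kappa^2\to\frac12$. At $\kappa^2=\frac12$ the lattices $u_\e^\tau$ are not asymptotically stable (Remark \ref{rem:sd}). So a triangular lattice of small amplitude is asymptotically stable if and only if $\kappa^2>\frac12$. The second hypothesis of \cite{ST2}, on a function $\eta(\tau,\kappa)$ governing the longest waves, is not needed. To our knowledge, (B) is the first result on the stability of the weak-field lattices.

We do not decide the shapes with $\Gamma(\tau)=0$ in (A). Nor do we prove that the triangular lattice is stable in the whole range $0<b<\kappa^2$, as one expects. Theorem \ref{thm:criterion} below reduces that question to a linear one.

Several ingredients have predecessors. The function $\nu_\tau$ is the lower band of the Hessian in the lowest Landau level model. For the triangular lattice this Hessian was analysed by Nier \cite{Ni}, by Germain, Schwinte and Thomann \cite{GST}, and by Cheng \cite{Ch}, who obtains the quartic order of its least eigenvalue on large tori. We therefore claim no novelty for the sign of $\Gamma(e^{i\pi/3})$, although we include an elementary proof. These works concern the reduced model, without the induced magnetic field. Nonlinear stability of doubly periodic patterns in reaction-diffusion systems has been derived from spectral assumptions, for other classes of data and by phase modulation, in \cite{MR,RW}. Our argument uses a Lyapunov functional and no modulation. We also use Bogomolny's identity \cite{Bog}, the gauge-fixed Hessian of \cite{St,GS}, and the interaction matrix method of Helffer and Sj\"ostrand \cite{HS}.

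Section \ref{sec:proof} derives Theorem \ref{thm:main} from a statement about the Hessian. That statement is proved in Section \ref{sec:hc2} near $H_{c2}$ and in Section \ref{sec:weak} at weak fields. The properties of $\Gamma$ are established in the Appendix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Hessian}

Let $u_*$ be any Abrikosov lattice, $L=\E''(u_*)$ and $Q(v)=\lan v,Lv\ran$. The symmetries give $LG=0$ and $LT_j=0$, where
\[
T_j=(e_j\cdot\nabla_{A_*}\Psi_*,\ B_*Je_j),\qquad j=1,2 .
\]
The second Ginzburg-Landau equation says that $G^*T_j=0$. Since $|\Psi_*|^2$ is periodic and not identically zero, $G^*G=-\Delta+|\Psi_*|^2\ge c>0$.

The operators $L$ and $M$ commute with the magnetic translations
\[
S_\ell v=(e^{-ig_\ell}\xi(\cdot+\ell),\al(\cdot+\ell)),
\]
which form a representation of $\cL$. We complexify by treating $\xi$ and $\bar\xi$ as independent components $\xi,\tilde\xi$, with pointwise norm $\frac12(|\xi|^2+|\tilde\xi|^2)+|\al|^2$. Real quadratic forms then become Hermitian forms.

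Let $\cB$ be the closed Voronoi cell of the reciprocal lattice. The Bloch decomposition is $v=\int_\cB e^{ik\cdot x}v_k\,dk$, where $v_k$ is \emph{periodic}, that is, $S_\ell v_k=v_k$. The fibers $L_k=e^{-ik\cdot x}Le^{ik\cdot x}$ act on periodic vectors. We define $Q_k$ and $G_k$ in the same way.

We call $u_*$ \emph{coercive} if $\ker L_0$ is spanned by $\Ran G_0$, $T_1$ and $T_2$, and for some $c>0$
\begin{equation}\label{coer}
Q_k(v)\ge c|k|^2\operatorname{dist}_{L^2}(v,\Ran G_k)^2\qquad\text{for all }k\in\cB\text{ and all periodic }v .
\end{equation}
We call it \emph{indefinite} if some $Q_k$ takes a negative value. By continuity in $k$, the form $Q$ then takes a negative value on $H^1$.

\begin{theorem}\label{thm:hessian}
In the cases which Theorem \ref{thm:main} declares stable, the lattice is coercive. In the cases which it declares unstable, the lattice is indefinite.
\end{theorem}

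\begin{theorem}\label{thm:criterion}
For all $\kappa$, $b$, $\tau$ and $M$, a coercive Abrikosov lattice is asymptotically stable, and an indefinite one is unstable.
\end{theorem}

Theorem \ref{thm:main} follows from these two theorems and Proposition \ref{prop:Gamma}. In the rest of this section we prove Theorem \ref{thm:criterion}.

\subsection{The equation for the perturbation}\label{sec:eq}

In the gauge \eqref{gauge}, equation \eqref{GES} becomes
\begin{equation}\label{veq}
M\p_tv+\sL v=-N(v),\qquad\sL=L+MGG^*M^*,
\end{equation}
with
\[
N(v)=\E'(u_*+v)-Lv+M(i\xi\,G^*M^*v,0).
\]
The operator $\sL$ is symmetric. The principal part of its form is $|\nabla_{A_*}\xi|^2+(\curl\al)^2+(\divv\sigma^T\al)^2$, which is strongly elliptic. Hence $\sL$ is self-adjoint on $H^2$ and has form domain $H^1$.

We have $N(v)=N_2(v,v)+N_3(v)$. Here $N_2$ is symmetric bilinear, has smooth periodic coefficients, and contains at most one derivative. The term $N_3$ is cubic and contains no derivatives. Using $\|v\|_{L^6}^3\ls\|v\|_{L^4}^2\|v\|_{H^1}$, we get
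\begin{equation}\label{Nest}
\|N(v)\|\ls\|v\|_{L^4}\|v\|_{W^{1,4}}+\|v\|_{L^4}^2\|v\|_{H^1}.
\end{equation}
Similarly, by the Ladyzhenskaya inequality $\|f\|_{L^4}^2\ls\|f\|\|\nabla f\|$, on bounded subsets of $H^1$ we have
\begin{equation}\label{Nlip}
\|N(z+w)-N(z)\|^2\ls\|w\|_{H^1}\|w\|_{H^2}+(1+\|z\|_{H^2})\|w\|_{H^1}^2 .
\end{equation}

For large $C$, give $H^1$ the inner product $\lan\cdot,(\sL+C)\cdot\ran$. Then $M^{-1}(\sL+C)$ is the operator of a bounded coercive form on $H^2$. By Lions' theorem, the linear problem with data in $H^1$ and source in $L^2_tL^2$ is well posed in
\[
Z=C_tH^1\cap L^2_tH^2\cap H^1_tL^2
\]
on every bounded time interval. By \eqref{Nlip} and the contraction principle, \eqref{veq} has a unique solution in $Z$, on an interval that depends only on $\|v(0)\|_{H^1}$.

\begin{lemma}\label{lem:gauge}
If $u_*$ is coercive, then $\sL_k\ge c|k|^2$, and $\ker\sL_0$ has a basis $T_j'=T_j+G\chi_j$, $j=1,2$, with smooth real periodic $\chi_j$ and $G^*M^*T'_j=0$. If $u_*$ is indefinite, then $\lan v,\sL v\ran<0$ for some $v\in H^1$.
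\end{lemma}

\begin{proof}
The operator $G^*M^*G=-\divv\sigma^T\nabla+\Re\gamma\,|\Psi_*|^2$ is invertible, on $\R^2$ and in each fiber. So we can add a gauge mode to any $v$ to achieve $G^*M^*v=0$, and this does not change $Q(v)$. This proves the statements about the kernel and about the indefinite case.

In a fiber, write $v=v'+G_k\chi$ with $v'\perp\Ran G_k$. Then
\[
c\|G_k\chi\|^2-C\|G_k\chi\|\|v'\|\le\Re\lan MG_k\chi,v\ran\le\|\chi\|\,\|G_k^*M^*v\|,
\]
and $\|\chi\|\ls\|G_k\chi\|$. Hence $\|v\|\ls\|v'\|+\|G_k^*M^*v\|$. Now \eqref{coer} gives $\sL_k\ge c|k|^2$.
\end{proof}

\subsection{Decomposition}

In this subsection and the next, $u_*$ is coercive. For $|k|\le k_0$, with $k_0$ small, let $P_k$ be the spectral projection of $\sL_k$ onto its two lowest eigenvalues. It is smooth in $k$. The smooth nonnegative family $P_k\sL_kP_k$ vanishes at $k=0$, so it is $O(|k|^2)$. Thus both eigenvalues are comparable to $|k|^2$.

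Set $P_k=0$ for $|k|>k_0$, and $\bar P_k=1-P_k$. Then $\sL_k\ge c>0$ on $\Ran\bar P_k$, and
\begin{equation}\label{D}
\cD(v)^2:=\lan v,\sL v\ran+\|\sL v\|^2\asymp\int_\cB\big(|k|^2\|P_kv_k\|^2+\|\bar P_kv_k\|_{H^2}^2\big)\,dk .
\end{equation}

\begin{lemma}\label{lem:dec}
Every $v\in H^2$ can be written as $v=\sum_j\phi_jT_j'+w$, where $\phi:\R^2\to\R^2$ has Fourier support in $\{|k|\le k_0\}$ and
\[
\|\phi\|+\|w\|_{H^1}\ls\|v\|_{H^1},\qquad\|\nabla\phi\|+\|w\|_{H^2}\ls\cD(v).
\]
Consequently
\begin{equation}\label{L4}
\|\phi\|_{W^{1,4}}^2+\|w\|^2_{W^{1,4}}+\|v\|_{W^{1,4}}^2\ls\|v\|_{H^1}\cD(v).
\end{equation}
\end{lemma}

\begin{proof}
Define $\phi$ by $\sum_j\hat\phi_j(k)T_j'=P_0v_k$ for $|k|\le k_0$. For these $k$ we have $w_k=\bar P_kv_k+(P_k-P_0)v_k$ and $\|P_k-P_0\|_{L^2\to H^2}\ls|k|$. For the other $k$ we have $w_k=\bar P_kv_k$. The first two bounds now follow from \eqref{D}. They imply \eqref{L4} by the Ladyzhenskaya inequality.
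\end{proof}

The next lemma shows that the dissipation $\cD$ controls the nonlinearity, although $\sL$ has no spectral gap.

\begin{lemma}\label{lem:tri}
Let $\|v\|_{H^1}\le1$, $\|v'\|_{H^1}\ls\|v\|_{H^1}$ and $\cD(v')\ls\cD(v)$. Then
\[
\|N(v)\|\ls\|v\|_{H^1}\cD(v),\qquad|\lan v',N(v)\ran|\ls\|v\|_{H^1}\cD(v)^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Nest} and \eqref{L4}. For the second, decompose $v$ into $(\phi,w)$ and $v'$ into $(\phi',w')$, and write $\cD=\cD(v)$.

The contribution of $w'$ is controlled by the first bound. The remaining contribution of $N_3$ is at most $C\|\phi'\|_{L^4}\|v\|_{L^4}^3\ls\|v\|_{H^1}^2\cD^2$. In a term of $N_2$ which contains $w$, $\nabla w$ or $\nabla\phi$, estimate that factor in $L^2$ and the other two in $L^4$. This gives $C\|v\|_{H^1}\cD^2$. What is left is
\begin{equation}\label{cubic}
\sum_{i,j,l}\int c_{ijl}\,\phi_i'\phi_j\phi_l,\qquad c_{ijl}(x)=T_i'(x)\cdot N_2(T_j',T_l')(x).
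\end{equation}

We claim that the smooth periodic functions $c_{ijl}$ have mean zero. Let $h\in\R^2$ and $T'_h=\sum h_jT_j'$. Let $u_r$ be the gauge transform of $u_*(\cdot+rh)$ by the function $r(\sum h_j\chi_j-h\cdot A_*)$. Since the $g_\ell$ are affine, $u_r-u_*$ is periodic. Moreover $\E'(u_r)=0$ and $\p_ru_r|_{r=0}=T_h'$. The gauge term in $N$ vanishes on $T_h'$, so differentiating twice at $r=0$ gives
\[
L\,\p_r^2u_r|_{r=0}+2N_2(T_h',T_h')=0 .
\]
Pairing with $T_i'\in\ker L_0$ over a cell and polarizing in $h$ proves the claim.

Hence $c_{ijl}$ is the divergence of a bounded vector field. After an integration by parts, each term of \eqref{cubic} contains $\nabla\phi$ or $\nabla\phi'$, and is estimated as before.
\end{proof}

\subsection{Asymptotic stability}

On $\Ran P_k$ let $M_k=P_kMP_k$. Its Hermitian part is bounded below uniformly in $k$. Define an operator $K$ by
\[
y_k=M_k^{-1}P_kMv_k,\qquad(Kv)_k=|k|^{-2}(M_k^*)^{-1}\sL_ky_k .
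\]
It maps real vectors to real vectors. Since $(Kv)_k\in\Ran P_k$ and $\|(Kv)_k\|\ls\|v_k\|$, we have
\[
\|Kv\|_{H^1}\ls\|v\|,\qquad\cD(Kv)\ls\cD(v).
\]
Up to the Plancherel constant, the form
\[
\lan Kv,Mv'\ran=\int|k|^{-2}\lan\sL_ky_k,y_k'\ran\,dk
\]
is symmetric, and $\lan Kv,Mv\ran\asymp\int\|y_k\|^2dk$. Since $y_k=P_kv_k+O(\|\bar P_kv_k\|)$ and $\sL_k\asymp|k|^2$ on $\Ran P_k$,
\begin{equation}\label{KL}
\lan Kv,\sL v\ran=\int|k|^{-2}\Re\lan(M_k^*)^{-1}\sL_ky_k,\sL_kP_kv_k\ran\,dk\ge c\cD(v)^2-C\|\sL v\|^2 .
\end{equation}

Our Lyapunov functional is
\[
\Lambda(v)=\lan Kv,Mv\ran+C_1\lan v,\sL v\ran\asymp\|v\|_{H^1}^2,
\]
with a large constant $C_1$. Along a solution of \eqref{veq},
\[
\tfrac12\p_t\Lambda=-\lan Kv,\sL v+N(v)\ran-C_1\lan\sL v,M^{-1}(\sL v+N(v))\ran .
\]
By \eqref{KL} and Lemma \ref{lem:tri}, as long as $\|v\|_{H^1}\le1$,
\[
\p_t\Lambda\le-(c-C\|v\|_{H^1})\,\cD(v)^2 .
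\]
By a continuity argument, small solutions are therefore global and satisfy
\begin{equation}\label{apriori}
\sup_{t\ge0}\|v(t)\|_{H^1}^2+\int_0^\infty\cD(v(t))^2dt\ls\|v(0)\|_{H^1}^2 .
\end{equation}

It remains to prove convergence. The function $\lan v,\sL v\ran$ and its time derivative are both $O(\cD^2)$, hence integrable. So $\lan v,\sL v\ran\to0$.

For $0<\rho<k_0$ let $K_\rho$ be $K$ cut off to $|k|\le\rho$, and let $\Lambda_\rho=\lan K_\rho v,Mv\ran$. Lemma \ref{lem:tri} applies to $v'=K_\rho v$ and gives $|\p_t\Lambda_\rho|\ls\cD^2$, uniformly in $\rho$. Also $\|v\|_{H^1}^2\ls\Lambda_\rho+\rho^{-2}\lan v,\sL v\ran$. Hence, for every $t_0$,
\[
\limsup_{t\to\infty}\|v(t)\|_{H^1}^2\ls\Lambda_\rho(v(t_0))+\int_{t_0}^\infty\cD^2dt .
\]
Let first $\rho\to0$ and then $t_0\to\infty$. By \eqref{apriori}, $\|v(t)\|_{H^1}\to0$. \qed

\subsection{Proof of instability}

Let $u_*$ be indefinite. The relative energy $\E_*(v)=\E(u_*+v)-\E(u_*)$ is defined for $v\in C_c^\infty$ by integrating the difference of the densities. It extends continuously to $H^1$, is invariant under gauge transformations with $\chi\in H^2$, and satisfies
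\begin{equation}\label{relen}
\E_*(v)=\tfrac12Q(v)+O\big(\|v\|_{L^4}^2\|v\|_{H^1}+\|v\|_{L^4}^4\big).
\end{equation}
So there is $\delta_0>0$ such that $\E_*(v)\le-1$ implies $d(u_*+v)\ge\delta_0$. We show that arbitrarily small data reach $\E_*\le-1$.

Given $\delta>0$, use Lemma \ref{lem:gauge} to choose $z(0)$ with $\|z(0)\|_{H^1}\le\delta$ and $\lan z(0),\sL z(0)\ran<0$. Let $z$ solve $M\p_tz+\sL z=0$. Then
\[
\p_t\lan z,\sL z\ran\le-c\|\sL z\|^2 .
\]
Suppose that $\lan z,\sL z\ran$ is bounded below. Then $\int_0^\infty\|\sL z\|^2dt<\infty$. This gives $\|z(t)\|\ls1+\sqrt t$, and $\sqrt t\,\|\sL z(t)\|\to0$ along a sequence $t\to\infty$. Along that sequence $\lan z,\sL z\ran\to0$, which is impossible for a negative decreasing function. Hence $\lan z,\sL z\ran\le-4$ at some time $t_1$.

We now spread this solution out so that the nonlinearity becomes negligible. The functions
\[
z_n=n^{-1/2}\sum_{j=1}^nS_{\ell_j}z
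\]
solve the linear equation. If the $\ell_j\in\cL$ are chosen far enough apart, depending on $n$, then on $[0,t_1]$
\[
\|z_n(0)\|_{H^1}\le2\delta,\quad\|z_n\|_Z\le C,\quad\|z_n\|_{L^\infty_tL^4}\le Cn^{-1/4},\quad\lan z_n(t_1),\sL z_n(t_1)\ran\le-3 .
\]
By \eqref{Nest}, $N(z_n)\to0$ in $L^2_tL^2$. Let $v_n$ solve \eqref{veq} with $v_n(0)=z_n(0)$, and apply the $H^1$ energy estimate to $v_n-z_n$. By \eqref{Nlip} and Gronwall's inequality, $v_n$ exists on $[0,t_1]$ for large $n$, and $v_n-z_n\to0$ in $C_tH^1$. Since $Q(v)\le\lan v,\sL v\ran$, \eqref{relen} gives $\E_*(v_n(t_1))\le-1$ for large $n$. \qed

\section{Estimates on the Hessian near the second critical field}\label{sec:hc2}

In this section we prove Theorem \ref{thm:hessian} for $u_\e^\tau$. We set
\[
s=\e^2,\qquad g=\kappa^2-\tfrac12 ,
\]
and let $g$ range over a compact interval. Norms are cell averages.

\subsection{Rescaling}\label{sec:resc}

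Coercivity and indefiniteness are preserved by the rescaling $(\psi,a)(x)=b^{-1/2}(\Psi,A)(b^{-1/2}x)$, which turns $\cL$ into $\cL^\tau$. With $\psi=\e\varphi$, $\lambda=\kappa^2/b$ and $B=\curl a$, the Ginzburg-Landau equations become
\begin{equation}\label{resc}
-\Delta_a\varphi+\kappa^2s|\varphi|^2\varphi=\lambda\varphi,\qquad\curl^*B=s\Im(\bar\varphi\nabla_a\varphi).
\end{equation}
Let $D_a=(e_1+ie_2)\cdot\nabla_a$. Then $-\Delta_a=D_a^*D_a+B$.

For $a^0=\frac12Jx$ the operator $D=D_{a^0}$ satisfies $[D,D^*]=2$. It commutes with the operators
\[
\cT_q\phi(x)=e^{\frac i2q\wedge x}\phi(x-q),\qquad\cT_q\cT_{q'}=e^{\frac i2q\wedge q'}\cT_{q+q'} .
\]
On the first component we take $S_\ell=\varsigma_\ell\cT_{-\ell}$, where $\varsigma_\ell=(-1)^{mn}$ if $\ell$ has coordinates $(m,n)$ in a basis of $\cL^\tau$. The periodic solutions of $D\phi=0$ are the multiples of one theta function $\phi_0$, which we normalize by $\lan|\phi_0|^2\ran=1$. It is even or odd.

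We look for $\varphi$ with the parity of $\phi_0$ and $\lan\bar\phi_0\varphi\ran=1$, and for $a=a^0+\curl^*h$ with $h$ even, periodic and of mean zero. We allow $\lambda\in\C$, and replace the second equation in \eqref{resc} by its curl,
\[
\Delta^2h=s\curl\Im(\bar\varphi\nabla_a\varphi).
\]
At $s=0$ there is the solution $(\varphi,h,\lambda)=(\phi_0,0,1)$. The linearization there is triangular with invertible diagonal blocks. The implicit function theorem gives a locally unique solution, smooth in $(s,g)$.

Pairing the first equation with $\varphi$ shows that $\lambda$ is real. The current is then divergence free, and it has mean zero by parity. So \eqref{resc} holds. This solution, rescaled back, is $u^\tau_\e$.

\begin{lemma}\label{lem:defect}
Let $V=B+\kappa^2s|\varphi|^2-\lambda$. Then $V=gsV_1$ and $D_a\varphi=gs\,\omega$, where $V_1$ and $\omega$ are smooth in $(s,g)$, and $V_1=|\phi_0|^2-\lan|\phi_0|^4\ran$ at $s=0$.
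\end{lemma}

\begin{proof}
Both $V$ and $D_a\varphi$ vanish at $s=0$. For $g=0$, the implicit function theorem also solves the first order system $D_a\varphi=0$, $V=0$, with $\lambda$ real, because $D$ is onto and has kernel $\C\phi_0$. Solutions of this system satisfy \eqref{resc}. By uniqueness, $V$ and $D_a\varphi$ vanish at $g=0$ as well, so they are divisible by $gs$.

From $D\phi_0=0$ we get $\Im(\bar\phi_0\nabla_{a^0}\phi_0)=-\frac12\curl^*|\phi_0|^2$. Hence $V=\text{const}+gs|\phi_0|^2+O(s^2)$. The constant is fixed by $\lan V|\varphi|^2\ran=-\|D_a\varphi\|^2=O(s^2)$.
\end{proof}

We will see below that $\lan|\phi_0|^4\ran=\beta$. Averaging $V$ then gives \eqref{branch}.

\subsection{Bogomolny form of the Hessian}

Up to a constant and a divergence, twice the rescaled energy density is
\[
|D_a\psi|^2+(B+\tfrac12|\psi|^2)^2+\tfrac g2|\psi|^4-\lambda|\psi|^2 .
\]
Write the perturbation of $(\psi,a)$ as $(\e\eta,\al)$, and put $v=(\eta,\al)$ and $\al^c=\al_1+i\al_2$. In these variables $G\chi=(i\chi\varphi,\nabla\chi)$. Expanding to second order and using Lemma \ref{lem:defect}, we obtain the exact formula
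\begin{equation}\label{bog}
Q(v)=\|X\|^2+s\|Y\|^2+gs^2W(v),
\end{equation}
where
\begin{gather*}
X=\curl\al+s\Re(\bar\varphi\eta),\qquad Y=D_a\eta-i\al^c\varphi,\\
W(v)=\big\lan2(\Re\bar\varphi\eta)^2+V_1|\eta|^2+2\Im(\bar\omega\al^c\eta)\big\ran .
\end{gather*}
We apply \eqref{bog} to Bloch waves of quasimomentum $k\in\cB$, that is, to $e^{ik\cdot x}$ times periodic vectors. All real-linear expressions are complexified. For example, $\Re(\bar\varphi\eta)$ stands for $\frac12(\bar\varphi\eta+\varphi\tilde\eta)$.

Adding $G\chi$ to $v$ leaves $Q$ and $X$ unchanged, and adds $gs\,i\chi\omega$ to $Y$. Insert this in \eqref{bog}, divide by $gs^2$ and let $s\to0$. We find that
\begin{equation}\label{Winv}
W(v+G\chi)=W(v)\qquad\text{if }s=0\text{ and }Y(v)=0 .
\end{equation}

\subsection{The lowest Landau level}

For $k=Jq$ let $\phi_k=\cT_q\phi_0$. It spans the kernel of $D$ at quasimomentum $k$, and
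\begin{equation}\label{four}
\bar\phi_0\phi_k=\sum_{\ell\in\cL^\tau}\varsigma_\ell\,e^{\frac i2q\wedge\ell}\,e^{-|q+\ell|^2/4}\,e^{i(q+\ell)\wedge x}.
\end{equation}
Indeed, $e^{-iq\wedge x}\cT_q=e^{-q\cdot\nabla_{a^0}}=e^{(qD^*-\bar qD)/2}$. The relation $[D,D^*]=2$ therefore shows that the coefficient with $\ell=0$ is $e^{-|q|^2/4}$. The other coefficients follow from $\cT_q\phi_0=\varsigma_\ell e^{\frac i2q\wedge\ell}\cT_{q+\ell}\phi_0$. Parseval's identity now gives
\[
\lan|\phi_0|^2|\phi_k|^2\ran=F(q),\qquad\lan\bar\phi_0^2\phi_k\phi_{-k}\ran=H(q),\qquad\lan|\phi_0|^4\ran=\beta .
\]

At $s=0$, the Bloch waves with $\al=0$ and $Y=0$ form the two-dimensional space
\[
E_k=\{(\eta,\tilde\eta,\al)=(c_+\phi_k,\ c_-\bar\phi_{-k},\ 0)\}.
\]
On this space $\|v\|^2=\frac12(|c_+|^2+|c_-|^2)$ and
\[
W(v)=\tfrac12(2F-\beta)(|c_+|^2+|c_-|^2)+\Re(Hc_+\bar c_-).
\]
So the eigenvalues of $W$ on $E_k$ are
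\begin{equation}\label{bands}
2F(q)-\beta-|H(q)|=\nu_\tau(q)\qquad\text{and}\qquad2F(q)-\beta+|H(q)| .
\end{equation}

\subsection{Perturbation theory}

The lower eigenvalue in \eqref{bands} is $O(|k|^4)$, so ordinary perturbation theory in $s$ is not uniform as $k\to0$. We use coordinates in which the limits $s\to0$ and $k\to0$ can be taken together.

For a scalar or vector Bloch wave $f$, let $[f]=\lan e^{-ik\cdot x}f\ran$ and $f'=f-[f]e^{ik\cdot x}$. Put
\[
m=[\Re\bar\varphi\eta],\qquad\theta=[\Im\bar\varphi\eta],\qquad p=[\al]\in\C^2,\qquad w=(X',Y).
\]

\begin{lemma}\label{lem:coord}
For small $s$ and all $k\in\cB$, the map $v\mapsto(m,p,w,\theta,(\divv\al)')$ is an isomorphism from the $H^1$ Bloch waves onto the natural product of finite-dimensional and $L^2$ spaces. After removal of the factor $e^{ik\cdot x}$, the map and its inverse are smooth in $(k,s,g)$. The subspace
\[
\Sigma_k=\{\theta=0,\ (\divv\al)'=0\}
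\]
is a complement of the gauge modes.
\end{lemma}

\begin{proof}
By compactness it is enough to invert the map at $s=0$. If $n\ne0$ is a reciprocal lattice vector, then $k+n\neq0$. So $p$, $X'=(\curl\al)'$ and $(\divv\al)'$ determine $\al$ through its Fourier series. Since $DD^*\ge2$, the equation $D\eta=Y+i\al^c\phi_0$ and its conjugate are solvable, and they determine $\eta$ modulo $E_k$. On $E_k$, \eqref{four} gives
\begin{equation}\label{mtheta}
m=\tfrac12e^{-|k|^2/4}(c_++c_-),\qquad\theta=\tfrac1{2i}e^{-|k|^2/4}(c_+-c_-),
\end{equation}
so $(m,\theta)$ determines the rest.

For $v=G\chi$ we have $(\theta,(\divv\al)')=([|\varphi|^2\chi],(\Delta\chi)')$. This is an isomorphism as a function of $\chi\in H^2$, which proves the last statement.
\end{proof}

On $\Sigma_k$ we use the coordinates $(m,p,w)$. Since $[X]=ik\wedge p+sm$, formula \eqref{bog} reads
\[
Q_k=|ik\wedge p+sm|^2+\|X'\|^2+s\|Y\|^2+gs^2W .
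\]
Let $W_{ij}$ be the blocks of the bounded form $W$, with index $1$ for $(m,p)$ and index $2$ for $w$. For small $s>0$ the $w$-block of $Q_k$ is at least $s/2$. Completing the square in $w$ gives
\begin{equation}\label{schur}
Q_k=|ik\wedge p+sm|^2+gs^2\cW_k(m,p)+Q_k(0,0,w-w_*),
\end{equation}
where $w_*$ is a bounded linear function of $(m,p)$, and
\[
\cW_k=W_{11}-gs\,W_{12}(1+gs\,I_sW_{22})^{-1}I_sW_{21},\qquad I_s=\diag(s,1).
\]
The $3\times3$ matrix $\cW_k$ is smooth in $(k,s,g)$, including at $s=0$ and at $g=0$. It has two exact symmetries, which we derive for $gs\neq0$ and extend by continuity.

First, the translation modes, moved into $\Sigma_0$, are null vectors of $Q_0$ with $m=0$ and $p=Je_j$. Hence the $pp$-block and the $mp$-block of $\cW_0$ vanish.

Second, the reflection $x\mapsto-x$ gives $\cW_{-k}(m,-p)=\cW_k(m,p)$. Hence the $pp$-block is even in $k$, and so is $O(|k|^2)$.

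It follows that the form
\[
\widetilde\cW(m,p):=\cW_k(m,p/|k|)
\]
extends continuously to $|k|=0$ as a function of $(|k|,\hat k,s,g)$, where $\hat k=k/|k|$. These parameters range over a compact set. With $p/|k|$ in place of $p$, the first two terms of \eqref{schur} become
\begin{equation}\label{eff}
|i\hat k\wedge p+sm|^2+gs^2\widetilde\cW(m,p).
\end{equation}

\begin{lemma}\label{lem:ident}
Let $s=0$ and $k\ne0$. There is a linear bijection $(m,p)\mapsto v_0$ from $\{\hat k\wedge p=0\}$ onto $E_k$ such that
\[
\widetilde\cW(m,p)=W(v_0),\qquad\|v_0\|\ge\max(|m|,\,|p|/|k|^2).
\]
\end{lemma}

\begin{proof}
Let $v\in\Sigma_k$ have coordinates $(m,p/|k|,0)$, so that $\widetilde\cW(m,p)=W(v)$. Its vector component is $e^{ik\cdot x}p/|k|=\nabla\chi$, where $\chi=\chi_0e^{ik\cdot x}$ and $|\chi_0|=|p|/|k|^2$. Thus $v_0=v-G\chi$ lies in $E_k$, and $W(v_0)=W(v)$ by \eqref{Winv}. The vector $v_0$ has the same $m$ as $v$, and has $\theta=-\chi_0$. The norm bound follows from \eqref{mtheta}. It shows that the map is injective, and both spaces are two-dimensional.
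\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hessian} for $u^\tau_\e$]
Let $g>0$ and $\Gamma(\tau)>0$. First take $s=0$ and $\hat k\wedge p=0$. By \eqref{bands} and Lemma \ref{lem:ident},
\[
\widetilde\cW(m,p)\ge\Gamma(\tau)\max(|k|^4|m|^2,|p|^2).
\]
By continuity this also holds at $|k|=0$. There we have in addition $\widetilde\cW(1,0)=W(\phi_0,0)=2\beta>0$. So $\widetilde\cW$ is positive definite on $\{\hat k\wedge p=0\}$ for all values of the parameters with $s=0$.

By compactness there are $c,C>0$ such that, for all $(m,p)$ and all small $s$,
\[
\widetilde\cW(m,p)\ge c(|m|^2+|p|^2)-C|\hat k\wedge p|^2 .
\]
Since $|\hat k\wedge p|^2\le2|i\hat k\wedge p+sm|^2+2s^2|m|^2$, the form \eqref{eff} is at least $\frac c2gs^2(|m|^2+|p|^2)$ when $s$ is small. The required smallness is independent of $g$. Returning to \eqref{schur}, we obtain on $\Sigma_k$
\[
Q_k\ge\tfrac c2gs^2(|m|^2+|k|^2|p|^2)+\tfrac s2\|w-w_*\|^2 ,
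\]
and by continuity this includes $k=0$. This gives \eqref{coer}. It also shows that the null space of $Q_0$ in $\Sigma_0$ has dimension two. So the lattice is coercive.

Now let $g<0$, or let $g>0$ and $\Gamma(\tau)<0$. In either case $gW(v_0)<0$ for some $k\ne0$ and some $v_0\in E_k$, which depend only on the sign of $g$. In the second case this is the definition of $\Gamma$. In the first case it holds because the upper eigenvalue in \eqref{bands} tends to $2\beta$ as $k\to0$.

Let $(m,p)$ correspond to $v_0$ by Lemma \ref{lem:ident}. Change $p$ by $O(s)$ so that $i\hat k\wedge p+sm=0$, and take $w=w_*$. Then $Q_k=gs^2(W(v_0)+O(s))$, which is negative for small $s$.
\end{proof}

At $k=0$ the first two terms of \eqref{schur} equal $s^2[(2\kappa^2-1)\beta+1+O(s)]\,|m|^2$. This recovers the threshold of \cite{ST1}. For $k\ne0$ the term $|sm|^2$ can be cancelled by a compression of the lattice, and this is why the threshold moves to $\kappa^2=\frac12$.

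\begin{remark}\label{rem:sd}
Let $\kappa^2=\frac12$, and let $u_*$ solve the Bogomolny equations $D_A\Psi=0$, $B=\frac12(1-|\Psi|^2)$, as $u_\e^\tau$ does by Lemma \ref{lem:defect}. Then $u_*$ is not asymptotically stable.

Indeed, suppose that $\Psi_*$ vanishes at $z=0$, and let $\zeta$ be a cutoff equal to $1$ near $0$. For small $z_1\ne0$ put $\Psi_1=\Psi_*(z-z_1\zeta)/z$. There is a smooth $A_1=A_*+O(z_1)$, equal to $A_*$ outside the support of $\nabla\zeta$, with $D_{A_1}\Psi_1=0$. Since $-\Delta+|\Psi_*|^2$ is invertible, the equation
\[
-\Delta h+\tfrac12|\Psi_1|^2e^{2h}=\tfrac12-\curl A_1
\]
has a solution $h=O(z_1)$ in $H^2$. Then $(e^h\Psi_1,A_1+\curl^*h)$ solves the Bogomolny equations. It is a static solution arbitrarily close to $u_*$ in $H^1$, and its zero set differs from that of $u_*$.
\end{remark}

\section{Estimates on the Hessian at weak fields}\label{sec:weak}

In this section we prove Theorem \ref{thm:hessian} for $\hat u^\tau_b$. We fix $\kappa^2\ne\frac12$ and take $\cL=R(\Z+\tau\Z)$ with $R\to\infty$. The shortest lattice vectors have length $R$. We set
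\[
\mu=\min(1,\sqrt2\kappa),\qquad\varrho=e^{-\mu R},\qquad\cK(x)=K_0(\mu|x|),
\]
where $K_0$ and $K_1$ are the modified Bessel functions. The symbol $\tilde O$ denotes a bound up to a power of $R$, and $\delta>0$ denotes small constants depending only on $\kappa$ and $\tau$. Norms on a cell are not normalized by its area.

For any configuration $u$ let $L^\#_u=\E''(u)+G_uG_u^*$. After an integration by parts, its form has the density
\begin{equation}\label{sharp}
\begin{split}
&|\nabla_A\xi|^2+|\nabla\al|^2+|\Psi|^2|\al|^2-4\al\cdot\Im(\bar\xi\nabla_A\Psi)\\
&\qquad+\kappa^2(|\Psi|^2-1)|\xi|^2+2\kappa^2(\Re\bar\Psi\xi)^2+(\Im\bar\Psi\xi)^2 .
\end{split}
\end{equation}

\subsection{The single vortex}

Let $U=(f(r)e^{i\theta},a(r)\nabla\theta)$ be the radial vortex of degree one. Let $B_U$ be its magnetic field, $T^U_j$ its translation modes, and $\Pi=(1-a)\nabla\theta$. We use the following facts from \cite[Theorems 1 and 2, and Section 3]{GS}. For every $\kappa>0$ the vortex is smooth, $0<f,a<1$ for $r>0$, and $1-f$ and $1-a$ decay exponentially. Moreover,
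\begin{equation}\label{GSgap}
L_U^\#T_j^U=0,\qquad L^\#_U\ge c>0\quad\text{on }\{T_1^U,T_2^U\}^\perp .
\end{equation}

The positive functions $w=(1-a)/r$ and $y=1-f$ satisfy
\[
-\Delta w+(r^{-2}+f^2)w=0,\qquad-\Delta y+\kappa^2f(1+f)y=fw^2 .
\]
The coefficients converge exponentially to those of Bessel equations. Hence $w$ is a positive multiple of $K_1(r)$, up to an exponentially small relative error. If $\kappa^2>\frac12$, then $y=O(e^{-(1+\delta)r})$. If $\kappa^2<\frac12$, then $y$ is a multiple of $K_0(\mu r)$ up to such an error, and the multiple is positive because $y$ is a positive supersolution of the homogeneous equation. (These asymptotics go back to \cite{Pl}.)

In the coordinates $(\Re e^{-i\theta}\xi,\Im e^{-i\theta}\xi,\al)$ we have $T^U_j=(\p_jf,f\Pi_j,B_UJe_j)$. Therefore, for some $c_1>0$,
\begin{equation}\label{tails}
T_j^U=O(e^{-(\mu+\delta)r})+
\begin{cases}
c_1\,(0,\ Je_j\cdot\nabla\cK,\ \cK Je_j),&\kappa^2>\frac12,\\
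-c_1\,(\p_j\cK,\ 0,\ 0),&\kappa^2<\frac12 .
\end{cases}
\end{equation}
The same holds for derivatives. Also $1-f$, $\Pi$, $B_U$ and their derivatives are $O(e^{-\mu r})$ for $r\ge1$.

\subsection{Construction of the lattice}\label{sec:glue}

Let $\Theta$ be the argument of the Weierstrass sigma function of $\cL$. Write $f_\ell=f(|\cdot-\ell|)$ and $\Pi_\ell=\Pi(\cdot-\ell)$, and set
\[
u_0=(\Psi_0,A_0)=\Big(e^{i\Theta}\prod_{\ell\in\cL}f_\ell,\ \ \nabla\Theta-\sum_{\ell\in\cL}\Pi_\ell\Big).
\]
This pair is smooth, is gauge-periodic with affine $g_\ell$, and has flux $2\pi$ per cell. It is invariant under the reflection $(\Psi,A)\mapsto-(\Psi,A)(-\,\cdot)$. We call vectors with this invariance even.

On the disc $|x|\le0.9R$ we remove the smooth gauge transformation $\Theta-\theta$. Then, together with derivatives,
\begin{equation}\label{close}
u_0-U=O(e^{-\mu(R-|x|)}).
\end{equation}

The residual satisfies $\E'(u_0)=\tilde O(\varrho)$ in every $H^m(\Omega)$. Near the lattice points this follows from \eqref{close}. Elsewhere, let $\bar f=\prod f_\ell$ and use the equations for $U$. The two components of $\E'(u_0)$ are then
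\begin{gather*}
\Psi_0\Big[\sum_{\ell\ne\ell'}\Big(\Pi_\ell\cdot\Pi_{\ell'}-\frac{\nabla f_\ell\cdot\nabla f_{\ell'}}{f_\ell f_{\ell'}}-2i\,\frac{\Pi_\ell\cdot\nabla f_{\ell'}}{f_{\ell'}}\Big)+\kappa^2\Big(\sum_\ell(1-f_\ell^2)-(1-\bar f^2)\Big)\Big],\\
\sum_\ell(f_\ell^2-\bar f^2)\,\Pi_\ell .
\end{gather*}
Every term contains decaying factors from two different vortices, and so is $O(\varrho)$.

Let $\zeta$ be a radial cutoff equal to $1$ for $|x|\le0.8R$ and to $0$ for $|x|\ge0.9R$. Let $\tilde T_j^0$ be $\zeta T_j^U$, written in the gauge of $u_0$, and let $\tilde T_j^\ell=S_{-\ell}\tilde T_j^0$. The vectors $\tilde T_j^0$ are odd.

\begin{lemma}\label{lem:gap}
Let $u-u_0$ be periodic and $o(1)$ in $C^1$. For large $R$, we have $L^\#_u\ge c>0$ on the Bloch waves orthogonal to all the $\tilde T_j^\ell$. The constant $c$ is independent of $R$ and of the quasimomentum.
\end{lemma}

\begin{proof}
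Take a periodic quadratic partition of unity $\chi_\infty^2+\sum\chi_\ell^2=1$ with gradients $O(1/R)$, where $\chi_\ell=1$ for $|x-\ell|\le R/4$ and $\chi_\ell=0$ for $|x-\ell|\ge R/3$. By \eqref{sharp}, the IMS localization error is $O(R^{-2})\|v\|^2$.

On the support of $\chi_0$, the form \eqref{sharp} differs from that of $L_U^\#$ by $o(1)$ as a form on $H^1$. Also $\lan\chi_0v,T^U_j\ran=o(1)\|v\|$, by the orthogonality assumption and the decay of $T_j^U$. So \eqref{GSgap} applies to $\chi_0v$.

On the support of $\chi_\infty$, use the coordinates $(\Re e^{-i\Theta}\xi,\Im e^{-i\Theta}\xi,\al)$. There the form differs by $o(1)$ from that of $-\Delta+\diag(2\kappa^2,1,1,1)$, which is bounded below by $\mu^2$.
\end{proof}

Even periodic vectors are orthogonal to all the $\tilde T_j^\ell$. By Lemma \ref{lem:gap} and elliptic regularity, $L_{u_0}^\#$ has an inverse $H^{m-2}\to H^m$ on such vectors, bounded uniformly in $R$. The contraction principle now gives an even periodic solution of
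\[
\E'(u_0+v)+G_{u_0}G_{u_0}^*v=0,\qquad\|v\|_{H^5(\Omega)}=\tilde O(\varrho).
\]
Put $u_*=u_0+v$ and $\chi=G_{u_0}^*v$, and apply $G_{u_*}^*$ to the equation. We get $-\Delta\chi+\Re(\bar\Psi_*\Psi_0)\chi=0$. Since $-\Delta+|\Psi_0|^2$ is bounded below by a positive constant independent of $R$, this forces $\chi=0$. Hence $\E'(u_*)=0$. This solution is $\hat u_b^\tau$.

\subsection{Interaction matrix}

Write $L^\#=L^\#_{u_*}$. On the disc $|x|\le0.9R$,
\begin{equation}\label{quasi}
L^\#\tilde T_j^0=[L^\#,\zeta]T_j^U+\zeta(L^\#-L_U^\#)T_j^U .
\end{equation}
The first term is $O(\varrho^{0.8})$ and is supported in the annulus $0.8R\le|x|\le0.9R$. The second is $\tilde O(\varrho)$, by \eqref{close}.

For $|k|\le C/R$ let
\[
\mathsf e_j(k)=\sum_\ell e^{-ik\cdot(x-\ell)}\tilde T_j^\ell .
\]
These two periodic vectors have a Gram matrix close to a fixed multiple of the identity. Let $\bar P$ be the projection onto their orthogonal complement. By Lemma \ref{lem:gap}, the Feshbach-Schur matrix
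\[
\cF_{ij}(k)=\lan\mathsf e_i,L_k^\#\mathsf e_j\ran-\lan\bar PL_k^\#\mathsf e_i,(\bar PL^\#_k\bar P)^{-1}\bar PL_k^\#\mathsf e_j\ran
\]
is well defined. For $p\in\C^2$ and $w\in\Ran\bar P$, the form of $L_k^\#$ at $\sum p_j\mathsf e_j+w$ equals
\begin{equation}\label{schur2}
\bar p\cdot\cF(k)p+\lan w-w_*,L^\#_k(w-w_*)\ran ,
\end{equation}
where $w_*\in\Ran\bar P$ is linear and bounded in $p$.

\begin{proposition}\label{prop:F}
With the sign of $\kappa^2-\frac12$,
\begin{equation}\label{Fk}
\cF(k)=\pm2\pi c_1^2\sum_{\ell\in\cL,\ |\ell|=R}(1-\cos k\cdot\ell)\,\nabla^2\cK(\ell)+O(|k|^2\varrho^{1+\delta}).
\end{equation}
\end{proposition}

\begin{proof}
By reflection symmetry, both terms of $\cF$ are even in $k$. The first term is
\[
\sum_\ell h(\ell)\cos k\cdot\ell,\qquad h_{ij}(\ell)=\lan\tilde T_i^\ell,L^\#\tilde T_j^0\ran_{L^2(\R^2)},
\]
and only $|\ell|<1.8R$ contribute. The second term is $\tilde O(\varrho^{1.6})$ by \eqref{quasi}. So are its first two $k$-derivatives, because differentiating $\mathsf e_j$, $L_k^\#\mathsf e_j$, $\bar P$ or the reduced resolvent costs at most a power of $R$.

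The exact translation modes $T_1,T_2$ of $u_*$ are independent elements of $\ker L_0^\#$. So the $2\times2$ matrix $\cF(0)$ has a two-dimensional kernel, that is, $\cF(0)=0$. Subtracting it gives
\begin{equation}\label{Fsum}
\cF(k)=\sum_{\ell\ne0}(\cos k\cdot\ell-1)\,h(\ell)+\tilde O(|k|^2\varrho^{1.6}).
\end{equation}

We compute $h(\ell)$ for $\ell\ne0$ from \eqref{quasi}. On the support of $\zeta$ we have $\tilde T_i^\ell=O(\varrho^{0.1})$, so the second term of \eqref{quasi} contributes $\tilde O(\varrho^{1.1})$.

The first term is supported in the annulus. There, all lattice points are at distance at least $0.1R$, and the product of the two modes is $O(\varrho)$. In the coordinates $(\Re e^{-i\Theta}\xi,\Im e^{-i\Theta}\xi,\al)$, we may therefore replace $[L^\#,\zeta]$ by $[-\Delta,\zeta]$, and both modes by their leading terms in \eqref{tails}. The error is $O(\varrho^{1+\delta})$. Dropping the cutoff in $\tilde T_i^\ell$ costs $\tilde O(\varrho^{1.6})$.

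Now $(-\Delta+\mu^2)\cK$ is $2\pi$ times the Dirac mass at $0$. So if $(-\Delta+\mu^2)\phi=0$ near the support of $\zeta$, then
\[
\int\phi\,[-\Delta,\zeta]\cK=-2\pi\phi(0),\qquad\int\phi\,[-\Delta,\zeta]\p_j\cK=2\pi\p_j\phi(0).
\]
For $\kappa^2<\frac12$ this gives the leading term $2\pi c_1^2\,\p_i\p_j\cK(\ell)$ of $h_{ij}(\ell)$. For $\kappa^2>\frac12$ it gives
\[
2\pi c_1^2\big[(Je_i\cdot\nabla)(Je_j\cdot\nabla)\cK-\delta_{ij}\cK\big](\ell)=-2\pi c_1^2\,\p_i\p_j\cK(\ell),
\]
where we used $\Delta\cK=\cK$. If $|\ell|>R$, then $|\ell|\ge(1+\delta)R$ and these terms are $O(\varrho^{1+\delta})$. We insert this in \eqref{Fsum} and decrease $\delta$ to absorb the powers of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hessian} for $\hat u^\tau_b$]
For $|\ell|=R$, the matrix $\nabla^2\cK(\ell)$ has a positive eigenvalue of order $R^{-1/2}\varrho$ in the direction of $\ell$, and a negative eigenvalue of order $R^{-3/2}\varrho$ in the direction of $J\ell$. Both are much larger than $\varrho^{1+\delta}$.

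Let $\ell_1=R$ and $\ell_2=R\tau$, and define $k$ by $k\cdot\ell_1=\pi$ and $k\cdot\ell_2=0$. If $\kappa^2<\frac12$, then $\cF(k)$ has negative trace by \eqref{Fk}.

If $\kappa^2>\frac12$ and $\tau\ne e^{i\pi/3}$, the shortest vectors are $\pm\ell_1$ and possibly $\pm\ell_2$. So the main term of \eqref{Fk} is $8\pi c_1^2\nabla^2\cK(\ell_1)$, and $\cF(k)$ is negative in the direction of $J\ell_1$.

In both cases \eqref{schur2} shows that $L_k^\#$ is not nonnegative. Since $L_k\le L^\#_k$, the lattice is indefinite.

Finally let $\kappa^2>\frac12$ and $\tau=e^{i\pi/3}$. There are three pairs of shortest vectors $\pm\ell_j$. For $k\in\cB$ we have $|k\cdot\ell_j|\le4\pi/3$, so $1-\cos k\cdot\ell_j\asymp(k\cdot\ell_j)^2$. A nonzero real vector is orthogonal to at most one of the three $\ell_j$. Hence
\[
\sum_j(k\cdot\ell_j)^2|p\cdot\ell_j|^2\ge cR^4|k|^2|p|^2 ,
\]
first for real $p$ and then for complex $p$. The positive eigenvalues therefore dominate in \eqref{Fk}, and $\cF(k)\ge cR^{3/2}\varrho\,|k|^2$ for large $R$.

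By \eqref{schur2} and Lemma \ref{lem:gap}, $L_k^\#\ge c_R|k|^2$ with $c_R>0$, and $\ker L_0^\#$ is spanned by $T_1$ and $T_2$. The forms of $L_k$ and $L_k^\#$ agree on $(\Ran G_k)^\perp$, and $L_kG_k=0$. So the lattice is coercive.
\end{proof}

\appendix

\section{The function $\Gamma$}

\begin{proposition}\label{prop:Gamma}
The function $\Gamma$ is continuous, and $\Gamma(e^{i\pi/3})\ge0.002$. If $|\Re\tau|<\frac14$ or $\Im\tau\ge2$, then $\Gamma(\tau)<0$.
\end{proposition}

\begin{proof}
Let $w_\ell=e^{-|\ell|^2/2}$ and $r=|q|^2$. Expanding the squares in $F$ and $H$, and using complex notation in the second sum, we get
\begin{equation}\label{cosh}
e^{r/2}\nu_\tau(q)=2\sum w_\ell\cosh(q\cdot\ell)-\Big|\sum w_\ell\cosh(q\bar\ell)\Big|-\beta e^{r/2}.
\end{equation}
Poisson summation gives $F(q)=\sum w_\ell e^{iq\wedge\ell}$. Comparing the Laplacians at $q=0$ of the two series for $F$, we find $\sum w_\ell|\ell|^2=\beta$.

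\emph{Continuity.} Near $q=0$ the right side of \eqref{cosh} is even in $q$ and real-analytic in $(q,\tau)$. It vanishes at $q=0$, and its quadratic part is $\frac r2(\sum w_\ell|\ell|^2-\beta)=0$. So $\nu_\tau(q)/|q|^4$ is continuous in $\tau$ and the polar coordinates of $q$, up to $|q|=0$. Its minimum over the Voronoi cell is $\Gamma(\tau)$, which is therefore continuous.

\emph{The triangular lattice.} Here $|\ell|^2=dn$ with $d=4\pi/\sqrt3=7.25519\ldots$ and $n$ an integer. Each of the values $n=1,3,4$ occurs six times. Every other nonzero value is at least $7$ and occurs at most $6n$ times. We have $e^{-d/2}=0.026579\ldots$ and $1.159<\beta<1.16$.

Let $q=\sqrt re^{i\vartheta}$ lie in the Voronoi cell, so that $r\le d/3<2.42$. By symmetry we may take $|\vartheta|\le\pi/6$, and then $r\cos^2\vartheta\le d/4$. Put $c=\cos6\vartheta$.

All Taylor terms of the first sum in \eqref{cosh} are nonnegative. We keep the terms of degree $0$ and $2$, and the part of the terms of degree $4$, $6$ and $8$ that comes from $n=1$. The averages of $\cos^4$, $\cos^6$ and $\cos^8$ over the six directions are $\frac38$, $\frac{10+c}{32}$ and $\frac{35+8c}{128}\ge\frac{27}{128}$. This gives
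\[
2\sum w_\ell\cosh(q\cdot\ell)\ge2\beta+\tfrac12\beta r+0.2623\,r^2+0.00528(10+c)\,r^3+0.0046\,r^4 .
\]
Bounding the tail of the exponential series by a geometric series, we also have
\[
\beta e^{r/2}\le\beta+\tfrac12\beta r+0.145\,r^2+0.0242\,r^3+0.004\,r^4 .
\]

By sixfold symmetry, $\sum w_\ell\cosh(q\bar\ell)=\beta+c_6q^6+E$, where
\[
c_6=\frac{6d^3}{720}\big(e^{-d/2}-27e^{-3d/2}+64e^{-2d}+\cdots\big)\in(0,0.084),\qquad|E|\le\sum_\ell w_\ell\sum_{j\ge2}\frac{(|q||\ell|)^{6j}}{(6j)!}.
\]
At $r=d/3$ we have $|q||\ell|=\frac{4\pi}3\sqrt n$. The inner sum is then at most $0.0626\,n^6$ for $n\le4$, and at most $e^{4.19\sqrt n}$ for all $n$. So the majorant of $|E|$ is less than $0.016$ at $r=d/3$. Its quotient by $r^4$ is increasing and $(d/3)^4>34$, so $|E|\le0.0005\,r^4$ on the cell. Altogether,
\[
e^{r/2}\nu_\tau(q)\ge\beta-|\beta+c_6q^6|+0.117\,r^2+(0.0286+0.00528\,c)\,r^3 .
\]

If $c\ge0$, then $|\vartheta|\le\pi/12$, and so $r<1.95$. The right side is then at least $(0.117-0.056\,r)\,r^2\ge0.007\,r^2$.

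If $c<0$, then
\[
|\beta+c_6q^6|\le(\beta^2+c_6^2r^6)^{1/2}\le\beta+\frac{c_6^2r^6}{2\beta}\le\beta+0.105\,r^2 ,
\]
and the right side is at least $0.012\,r^2$.

In both cases $\nu_\tau(q)\ge0.007\,e^{-1.21}r^2\ge0.002\,|q|^4$.

\emph{Negative values.} Write $\tau=x+iy$, so that $y\ge\sqrt3/2$. First take $q=\frac12\sqrt{2\pi/y}$, and apply Poisson summation along the rows of the lattice. With $\omega_{jn}=\sqrt y\,e^{-\pi y(j^2+n^2)}\cos(2\pi jnx)$ we get
\[
\beta=\sum_{j,n}\omega_{jn},\qquad F(q)=\sum_{j,n}(-1)^j\omega_{jn},\qquad H(q)=\sum_{j,n}(-1)^{j+n}\omega_{jn}.
\]
Since $\omega_{jn}=\omega_{nj}$,
\[
\nu_\tau(q)\le2F(q)-\beta-H(q)=-4\sum_{j,n\text{ odd}}\omega_{jn}.
\]
For odd $N$ we have $|\cos N\vartheta|\le|N||\cos\vartheta|$. Also $\big(\sum_{j>0\text{ odd}}je^{-\pi y(j^2-1)}\big)^2<2$. So the terms with $|j|=|n|=1$ dominate, and the last sum is positive if $|x|<\frac14$.

Now take $q=\frac i2\sqrt{2\pi y}$, and let $\beta_0=\sqrt y\sum_je^{-\pi yj^2}$. The same summation gives $\beta\ge\beta_0$ and $F(q)\le\beta_0\sum_ne^{-\pi y(n+1/2)^2}$. For $y\ge2$ the last sum is less than $0.42$. Hence $\nu_\tau(q)\le2F(q)-\beta<0$.
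\end{proof}

\end{document}
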